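\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\CAT}{{\rm CAT(0)}}
\newcommand{\Hyp}{\mathcal{HYP}}
\newcommand{\FG}{\mathcal{FG}}
\newcommand{\FQ}{\mathcal{FQ}}

\title{Comparing topologies on the Morse boundary via height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Incerti-Medici about the Morse boundary of a $\CAT$ cube complex: the topology of fellow-traveling geodesics is generated by hyperplanes, and it can differ from the topology of fellow-traveling quasi-geodesics even when a group acts geometrically. The first theorem needs a single application of the definition of a Morse ray. The second comes from one identity in the Croke--Kleiner group and a count of exponents.
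\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:Introduction}

The visual boundary of a hyperbolic space depends only on its quasi-isometry class. Croke and Kleiner showed that this fails for $\CAT$ spaces (see \cite{CK}). One remedy, due to Charney and Sultan \cite{CS} and extended by Cordes \cite{Cordes}, is to keep only the endpoints of Morse rays. On the resulting set $\partial_M Y$, Cashen and Mackay \cite{CM} defined the topology $\FG$ of fellow-traveling geodesics and the finer, quasi-isometry invariant topology $\FQ$ of fellow-traveling quasi-geodesics.

If $Y$ is a $\CAT$ cube complex, there is also a topology $\Hyp$, in which a basic open set is given by prescribing finitely many hyperplanes that a ray has to cross (see section \ref{sec:Preliminaries} for definitions). Incerti-Medici determined in \cite{IM} how these three topologies are related. This article gives new proofs of the two main theorems of that paper.

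\begin{thm} \label{thm:A}
The equality $\FG = \Hyp$ holds on the Morse boundary of every proper $\CAT$ cube complex, and in particular of every uniformly locally finite one.
\end{thm}

The uniformly locally finite case is Theorem 1.1 of \cite{IM}. It is deduced there from the Charney--Sultan characterisation of contracting rays by separated hyperplanes, a count of hyperplanes, and a fellow-traveling estimate from \cite{CM}. Later, Incerti-Medici and Zalloum proved a version for sublinearly Morse rays in finite-dimensional complexes \cite{IMZ}, and Petyt, Spriano and Zalloum proved an analogue for curtains in $\CAT$ spaces \cite{PSZ}. Our proof uses no characterisation of Morse rays and no notion of separation. We apply the definition of a Morse ray to one path made of three segments.

\begin{thm}[Theorem 1.2 in \cite{IM}] \label{thm:B}
Let $Y_0$ be the universal covering of the Salvetti complex of the Croke--Kleiner group
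\[ G = \langle a,b,c,d \mid [a,b],[b,c],[c,d] \rangle . \]
Then $\FG \neq \FQ$ on $\partial_M Y_0$. Thus the two topologies can differ for a uniformly locally finite $\CAT$ cube complex with a geometric group action.
\end{thm}

The example and the overall plan are those of \cite{IM}: one follows a Morse ray through a chain of flats at a geometrically growing distance, and then leaves along another Morse ray. The difficulty is to show that such paths are uniform quasi-geodesics which keep away from the first ray. In \cite{IM}, they are built flat by flat in an induction with three cases, and a second case analysis counts the hyperplanes separating two of their points. Related spiral paths appear in the work of Qing and Rafi \cite{QR} and of Nguyen and Qing \cite{NQ}.

We avoid both case analyses by choosing the signs of the generators. Our paths spell explicit words in which every negative letter is preceded by two positive ones, while the Morse ray spells a negative word. The exponent sum therefore grows linearly along the paths and decreases along the ray, which gives both required properties at once. The exponent sum is the height function of Bestvina and Brady \cite{BB}. Keeping it large by trading a power of one generator for a power of a neighbouring one is an idea familiar from Bieri--Neumann--Strebel invariants (cf.\ \cite{MV}). Unlike in \cite{IM}, the proof of Theorem \ref{thm:B} does not depend on Theorem \ref{thm:A}.

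Section \ref{sec:Preliminaries} collects the definitions and standard facts that we use. Both theorems are proved in section \ref{sec:Comparison}.

\section{Preliminaries} \label{sec:Preliminaries}

\subsection{The Morse boundary} \label{subsec:Morse}

Let $Y$ be a proper $\CAT$ space with base point $o$. We write $\dist$ for the metric and $[x,y]$ for the geodesic from $x$ to $y$. The distance to a closed convex set is convex along geodesics, and so is the distance between two geodesics (see Chapter II.2 in \cite{BH}). The paths we construct are parametrised by arc length. Such a path $\beta$ is a $(K,C)$-quasi-geodesic if $\dist(\beta(s),\beta(t)) \geq |t-s|/K - C$ for all $s,t$.

A geodesic ray $\gamma$ is \emph{$N$-Morse} if every $(K,C)$-quasi-geodesic with endpoints on $\gamma$ stays within $N(K,C)$ of $\gamma$. Being Morse for some function $N$ is preserved by isometries and by passing to a ray at finite Hausdorff distance. Let $\pi$ be the closest point projection to $\gamma$. The ray is \emph{$D$-contracting} if $\dist(x,y) \leq \dist(x,\gamma)$ implies $\dist(\pi(x),\pi(y)) \leq D$. Contracting rays are Morse (Theorem 2.9 in \cite{CS}).

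The \emph{Morse boundary} $\partial_M Y$ is the set of Morse geodesic rays up to finite Hausdorff distance. Each $\xi \in \partial_M Y$ contains exactly one geodesic ray $\gamma_\xi$ that starts at $o$. A quasi-geodesic ray \emph{represents} $\xi$ if its Hausdorff distance from $\gamma_\xi$ is finite.

Cashen and Mackay attach to $\xi$ certain constants $\kappa_\xi(K,C) \geq 1$, whose values will not matter. A $(K,C)$-quasi-geodesic ray \emph{fellow-travels $\gamma_\xi$ for distance $R$} if it comes within $\kappa_\xi(K,C)$ of $\gamma_\xi([R,\infty))$. For $R>0$, put
\begin{align*}
V_R(\xi) := \{ \eta \in \partial_M Y \mid {} & \gamma_\eta \text{ fellow-travels } \gamma_\xi \text{ for distance } R \},\\
U_R(\xi) := \{ \eta \in \partial_M Y \mid {} & \text{every continuous quasi-geodesic ray from } o \\
& \text{that represents } \eta \text{ fellow-travels } \gamma_\xi \text{ for distance } R \},
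\end{align*}
where $\gamma_\eta$ is regarded as a $(1,0)$-quasi-geodesic. The sets $V_R(\xi)$ are a neighbourhood basis at $\xi$ for the topology $\FG$, and the sets $U_R(\xi)$ are one for the topology $\FQ$ (see sections 5 and 7 of \cite{CM}). Since $U_R(\xi) \subset V_R(\xi)$, we have $\FG \subset \FQ$.

\subsection{$\CAT$ cube complexes} \label{subsec:CCC}

We refer to \cite{Sageev} for background. Let $Y$ be a $\CAT$ cube complex that is proper in its $\CAT$ metric, and let $o$ be a vertex. Properness holds if $Y$ is \emph{uniformly locally finite}, i.\,e.\ if its vertices have bounded valence.

A hyperplane $h$ is closed and convex, and its complement consists of two convex open halfspaces. A geodesic that is not contained in $h$ meets $h$ at most once, and it changes sides if it does so at an interior point. Disjoint hyperplanes are at distance at least $1$.

Every geodesic ray from $o$ crosses hyperplanes that are arbitrarily far from $o$. Indeed, the hyperplanes cut $Y$ into bounded pieces, one around each vertex, so the ray crosses infinitely many hyperplanes, and only finitely many of them meet a given ball.

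The topology $\Hyp$ is generated by the sets
\[ W_h := \{ \eta \in \partial_M Y \mid \gamma_\eta \text{ crosses } h \}, \]
where $h$ ranges over all hyperplanes.

\subsection{Right-angled Artin groups} \label{subsec:RAAG}

The group $G$ of Theorem \ref{thm:B} is the right-angled Artin group of the path $\Gamma$ with consecutive vertices $a,b,c,d$. The complex $Y_0$ is its Cayley graph with a unit square glued to each commutator relation. This is a $\CAT$ square complex of valence $8$ on which $G$ acts geometrically. We take $o = 1$, so that every word in $a^{\pm1}, b^{\pm1}, c^{\pm1}, d^{\pm1}$ is spelled by an edge path from $o$.

The edges dual to a hyperplane all carry the same generator, the \emph{label} of the hyperplane. If two distinct hyperplanes meet, their labels are adjacent in $\Gamma$.

An edge path is a $\CAT$ geodesic if its word is freely reduced and no two consecutive letters belong to adjacent vertices of $\Gamma$. Indeed, consecutive edges then define distinct non-adjacent vertices of the link, which is a graph with edges of length $\frac{\pi}{2}$. So the path is a local geodesic, and hence a geodesic.

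Sending all four generators to $1$ defines a homomorphism $G \to \mathbb{Z}$. Its affine extension over the cells is the \emph{height function} $\varphi : Y_0 \to \mathbb{R}$. On each square, its gradient has length $\sqrt{2}$. In particular, $\varphi$ is $2$-Lipschitz.

\section{Comparing $\FG$, $\Hyp$ and $\FQ$} \label{sec:Comparison}

Each theorem rests on one of the following propositions.

\begin{prop} \label{prop:convex}
Let $\beta$ and $\gamma$ be geodesic rays from $o$ in a proper $\CAT$ space, and let $\gamma$ be $N$-Morse. If both rays meet a closed convex set $H$, then
\[ \dist(\beta(t),\gamma(t)) \leq 2N(5,0) \quad \text{for some } t \geq \tfrac12 \dist(o,H). \]
\end{prop}

\begin{prop} \label{prop:example}
There are points $\xi, \eta_1, \eta_2, \ldots \in \partial_M Y_0$ such that, for every $n \geq 1$:
\begin{enumerate}
\item the geodesic rays $\gamma_{\eta_n}$ and $\gamma_\xi$ agree on $[0,2n]$;
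\item $\eta_n$ is represented by a continuous $(6,1)$-quasi-geodesic ray $\beta_n$ from $o$ with $\dist(\beta_n, \gamma_\xi(s)) \geq s/2$ for all $s \geq 0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\xi \in \partial_M Y$ and write $\gamma := \gamma_\xi$ and $\kappa := \kappa_\xi(1,0)$.

Suppose that $\xi \in W_h$. The convex function $t \mapsto \dist(\gamma(t),h)$ has exactly one zero, so it tends to infinity. For large $R$, the closed $\kappa$-neighbourhood of $\gamma([R,\infty))$ therefore lies in the halfspace of $h$ that does not contain $o$. Then $V_R(\xi) \subset W_h$. This shows that $\Hyp \subset \FG$.

Conversely, let $R>0$. Say $\gamma$ is $N$-Morse, and put $M := \max(1, 2N(5,0))$. Choose a hyperplane $h$ crossed by $\gamma$ with $\dist(o,h) \geq 2MR$. For $\eta \in W_h$, Proposition \ref{prop:convex} gives a time $t \geq MR$ with $\dist(\gamma_\eta(t),\gamma(t)) \leq M$. By convexity,
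\[ \dist(\gamma_\eta(R),\gamma(R)) \leq \frac{R}{t}\, M \leq 1 \leq \kappa . \]
Thus $\xi \in W_h \subset V_R(\xi)$, which shows that $\FG \subset \Hyp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take the points of Proposition \ref{prop:example}. By (1), we have $\eta_n \in V_R(\xi)$ whenever $2n \geq R$, so $\eta_n \to \xi$ in $\FG$. By (2), no $\eta_n$ lies in $U_R(\xi)$ if $R > 2\kappa_\xi(6,1)$, so $\eta_n \not\to \xi$ in $\FQ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
We use $f := \dist(\cdot,H)$ as a height function. Choose $T$ with $\beta(T) \in H$. The function $f \circ \beta$ is convex, non-negative and zero at $T$, so it is non-increasing on $[0,T]$. By the intermediate value theorem, there is $t \in [0,T]$ with $f(\beta(t)) = t$. Then $\dist(o,H) \leq 2t$.

Let $z \in H$ be closest to $\beta(t)$, let $p \in \gamma \cap H$, and consider the concatenation
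\[ \sigma := [o,\beta(t)] * [\beta(t),z] * [z,p]. \]
Along $\sigma$, the function $f$ never increases: it falls at unit speed from $t$ to $0$ on the second segment, and it vanishes on the third.

Take a subpath of $\sigma$ whose endpoints are at distance $D$, and let $\ell_1,\ell_2,\ell_3$ be the lengths of its parts in the three segments. Since $f$ is $1$-Lipschitz, $\ell_2 \leq D$. If $\ell_1$ and $\ell_3$ are both positive, then $\ell_1 \leq t = \ell_2 \leq D$. So two of the three lengths are always at most $D$, and the remaining one is at most $3D$ by the triangle inequality. Hence $\sigma$ is a $(5,0)$-quasi-geodesic.

The endpoints of $\sigma$ lie on $\gamma$, so $\dist(\beta(t),\gamma(s)) \leq N(5,0)$ for some $s$. Comparing distances to $o$ gives $|s-t| \leq N(5,0)$, and the proposition follows.
\end{proof}

For Proposition \ref{prop:example}, we need two Morse rays in $Y_0$. The next lemma is a special case of Theorem 4.2 in \cite{CS}. To be self-contained, we include a proof, which is the usual argument with strongly separated hyperplanes (cf.\ \cite{BC}).

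\begin{lem} \label{lem:Morse}
The geodesic rays spelling $(da)^\infty$ and $(a^{-1}d^{-1})^\infty$ are $7$-contracting, hence Morse.
\end{lem}

\begin{proof}
Let $\alpha$ be either ray, and let $h_0,h_1,\ldots$ be the hyperplanes it crosses, in order, at the points $p_0,p_1,\ldots$ Their labels alternate between $a$ and $d$, so they are pairwise disjoint, and each one separates the earlier ones from the later ones.

Suppose that a geodesic from $h_{i-1}$ to $h_{i+1}$ crosses $h_i$ at $z$. A hyperplane $k \neq h_i$ that meets $h_i$ has label $b$ if $h_i$ has label $a$, and label $c$ if $h_i$ has label $d$. Either way, $k$ misses the connected set $h_{i-1} \cup \alpha \cup h_{i+1}$. By convexity of halfspaces, $z$ and $p_i$ lie in the same halfspace of $k$. Now $h_i$ is a tree with unit edges, $p_i$ is one of its vertices, and each of its edges is bisected by such a hyperplane $k$. Hence $\dist(z,p_i) < \frac12$.

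It follows that a segment $[u,v]$ with $\dist(u,v) \leq \dist(u,\alpha)$ meets at most two of the $h_i$. Otherwise it meets three consecutive ones, so it contains a point $z$ as above with $\dist(z,v) \geq 1$, and then $\dist(u,\alpha) < \dist(u,z) + \frac12 < \dist(u,v)$.

If $\dist(x,y) \leq \dist(x,\alpha)$, this applies to each of $[x,\pi(x)]$, $[x,y]$ and $[y,\pi(y)]$, where $\pi$ is the projection to $\alpha$. So at most six of the points $p_i$ lie between $\pi(x)$ and $\pi(y)$, and $\dist(\pi(x),\pi(y)) \leq 7$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
For $m \geq 0$, consider the word
\[ w_m := (b^2a^{-1})\,(c^2b^{-1})^{m+2}\,(c^2d^{-1})\,(b^2c^{-1})^{2m+6}. \]
The two generators in each bracket commute. Multiplying $b^m$ on the right by the four factors in turn, we obtain $a^{-1}b^{m+2}$, then $a^{-1}c^{2m+4}$, then $a^{-1}d^{-1}c^{2m+6}$, and finally
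\[ b^m w_m = a^{-1}d^{-1}\, b^{4m+12}. \]
Put $m_0 := 0$ and $m_{n+1} := 4m_n + 12$. By induction, the following holds in $G$:
\begin{equation} \label{eq:identity}
w_{m_0} w_{m_1} \cdots w_{m_{n-1}} = (a^{-1}d^{-1})^n\, b^{m_n}.
\end{equation}
For $n \geq 1$, define three edge rays from $o$ by the words they spell:
\begin{align*}
\gamma &: \quad (a^{-1}d^{-1})^\infty, \\
\gamma_n &: \quad (a^{-1}d^{-1})^n\, b^{m_n}\, (da)^\infty, \\
\beta_n &: \quad w_{m_0} w_{m_1} \cdots w_{m_{n-1}}\, (da)^\infty .
\end{align*}
Since $m_n > 0$ and $d$ is adjacent to neither $a$ nor $b$ in $\Gamma$, the rays $\gamma$ and $\gamma_n$ are geodesics. By Lemma \ref{lem:Morse}, $\gamma$ and a tail of $\gamma_n$ are Morse. So $\gamma$ and $\gamma_n$ define points $\xi$ and $\eta_n$ of $\partial_M Y_0$, and these satisfy (1). By equation \eqref{eq:identity}, $\beta_n$ shares a tail with $\gamma_n$.

It remains to look at heights. The word of $\beta_n$ begins with finitely many blocks, each consisting of two positive letters followed by a negative one, and all later letters are positive. On each block, the function $t \mapsto \varphi(\beta_n(t)) - t/3$ rises from $0$ to $4/3$ and returns to $0$. After the last block, it increases. Hence, for $0 \leq s \leq t$,
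\[ 2\dist(\beta_n(s),\beta_n(t)) \geq \varphi(\beta_n(t)) - \varphi(\beta_n(s)) \geq \frac{t-s}{3} - \frac43 , \]
so $\beta_n$ is a $(6,1)$-quasi-geodesic. Moreover, $\varphi(\gamma(s)) = -s$, so for all $s,t \geq 0$,
\[ 2\dist(\beta_n(t),\gamma(s)) \geq \varphi(\beta_n(t)) - \varphi(\gamma(s)) \geq \frac{t}{3} + s . \]
This proves (2).
\end{proof}

\begin{rem}
Proposition \ref{prop:example} does not mention the constants $\kappa_\xi(K,C)$. We thus recover the observation from \cite{IM} that no other choice of these constants would make $\FG$ and $\FQ$ agree.
\end{rem}

\end{document}
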